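\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\evensidemargin\oddsidemargin
\numberwithin{equation}{section}

\newtheorem*{THEO}{Theorem}
\newtheorem*{CORO}{Corollary}
\newtheorem*{PROP}{Proposition}
\newtheorem{LEM}{Lemma}
\theoremstyle{remark}
\newtheorem*{REM}{Remark}

\def\a{\alpha}
\def\b{\beta}
\def\eps{\varepsilon}
\def\fa{f_\a}
\def\CC{\mathbb{C}}
\def\rl{\mathbb{R}}
\def\DD{\mathcal{D}}
\def\VV{\mathcal{V}}
\def\ii{{\rm i}}
\def\im{\operatorname{Im}}

\begin{document}

\title[Complex zeros and positive stable laws]{A complex form of multiplicative strong unimodality for positive stable laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The positive $\a$-stable density $\fa$ is multiplicative strongly unimodal iff $\a\le 1/2$. This result has two known refinements: hyperbolic complete monotonicity, and total positivity of finite order. We prove a theorem which contains both. Every non-zero real linear combination of $\fa, z\fa',\ldots,z^{n-1}\fa^{(n-1)}$ has at most $n-1$ zeros in the whole cut plane $\CC\setminus(-\infty,0]$ iff $\a\le 1/n$ or $1/\a$ is an integer.
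\end{abstract}

\maketitle

\section{The MSU property and the zeros of stable densities}

A positive random variable with density $f$ is called multiplicative strongly unimodal (MSU) if $t\mapsto f(e^t)$ is log-concave. By a theorem of Cuculescu and Theodorescu \cite{CT}, for a unimodal variable having no mode at zero this means that independent multiplication by it preserves unimodality. For $\a\in(0,1)$, let $Z_\a$ be the positive stable variable whose density $\fa$ satisfies
$$\int_0^\infty e^{-\lambda z}\fa(z)\,dz\;=\;e^{-\lambda^\a},\qquad \lambda\ge 0.$$
Simon \cite{S1} proved that $Z_\a$ is MSU if and only if $\a\le 1/2$. This is a statement about zeros: it says that for every real $c$, the function $z\fa'+c\fa$ changes sign at most once on $(0,\infty)$.

The result has since been strengthened in two directions. A function $\phi:(0,\infty)\to(0,\infty)$ is hyperbolically completely monotone (HCM) if $\phi(uv)\phi(u/v)$ is completely monotone in $v+1/v$ for each $u>0$. Set $\DD=\CC\setminus(-\infty,0]$. By Theorem 5.3.1 in \cite{B} and Nevanlinna's representation, $\phi$ is HCM iff
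\begin{equation}\label{Pick}
-z\phi'/\phi\ \mbox{ extends holomorphically to $\DD$, with $\im(-z\phi'/\phi)\ge 0$ for $\im z>0$.}
\end{equation}
Bosch and Simon \cite{BS} settled a conjecture of Bondesson by showing that $\fa$ is HCM iff $\a\le 1/2$. Fourati obtained a large part of this range earlier \cite{F1}, and another proof later \cite{F2}. By (\ref{Pick}), the gain over \cite{S1} is that $z\fa'+c\fa$ has no non-real zero in $\DD$.

The second direction keeps the variable real and raises the order. Answering a question of Karlin \cite[p.~390]{K}, Simon \cite{S2,S3} showed that the kernel $\fa(e^{s-t})$ is totally positive of order $n$ iff $\a\le 1/n$ or $1/\a$ is an integer. This controls the sign changes on $(0,\infty)$ of the elements of
$$\VV_n\;=\;{\rm span}_\rl\,\{\fa,\;z\fa',\;\ldots,\;z^{n-1}\fa^{(n-1)}\}.$$
Equivalently, $\VV_n$ consists of the functions with Laplace transform $P(\lambda^\a)e^{-\lambda^\a}$, where $P$ is a real polynomial of degree less than $n$.

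Neither result bounds the complex zeros of these functions when $n\ge 3$. We show that the two improvements hold at the same time, with no loss on $\a$. Throughout, zeros are counted with multiplicity.

\begin{THEO}
Let $\a\in(0,1)$ and $n\ge 2$. The following are equivalent.
\begin{itemize}
\item[(a)] $\a\le 1/n$, or $1/\a$ is an integer.
\item[(b)] Every non-zero element of $\VV_n$ has at most $n-1$ zeros in $(0,\infty)$.
\item[(c)] Every non-zero element of $\VV_n$ has at most $n-1$ zeros in $\CC\setminus(-\infty,0]$.
\end{itemize}
If $\a\le 1/n$, the bound in {\rm (c)} remains true on the sector $\vert\arg z\vert<\pi/(\a\min(n,4))$ of the Riemann surface of the logarithm.
\end{THEO}

The bound $n-1$ is attained, since $\VV_n$ has dimension $n$. For $n=2$, statement (b) gives the theorem of \cite{S1} and statement (c) that of \cite{BS}. For general $n$, the equivalence of (a) and (b) is a form of the result of \cite{S3}. The new assertion is (c) for $n\ge 3$. Our proof is elementary and uses none of these three results. One consequence is a version of Bondesson's conjecture at every order, the original one being the case $n=1$.

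\begin{CORO}
Let $n\ge 1$. The function
\begin{equation}\label{Det}
z_n\;\mapsto\;\left\vert\frac{\det\big[z_i^{j-1}\fa^{(j-1)}(z_i)\big]_{1\le i,j\le n}}{(z_n-z_1)\cdots(z_n-z_{n-1})}\right\vert
\end{equation}
is HCM for all $0<z_1<\cdots<z_{n-1}$ if and only if $\a\le 1/(n+1)$ or $1/\a$ is an integer.
\end{CORO}

In Section 4 we show that (c) also holds for complex linear combinations when $\a\le 1/(n+1)$. We do not know whether (a) suffices for this.

We end this introduction with the reformulation used in the proofs. Set $m=1/\a$ and $\theta=x\,d/dx$, and write $\Sigma_\ell=\{x\neq 0:\vert\arg x\vert<\pi/\ell\}$. The Humbert-Pollard series \cite[(14.31)]{Sa} reads
\begin{equation}\label{HP}
\fa(z)\;=\;\a z^{-1-\a}M(z^{-\a}),\qquad M(x)\;=\;\sum_{k\ge 0}\frac{(-x)^k}{k!\,\Gamma(1-\a(k+1))}\cdot
\end{equation}
The function $M$ is entire, and on $(0,\infty)$ it is the density of $Z_\a^{-\a}$. Since $\fa$ is infinitely flat at zero, $M$ and its derivatives decay faster than any power at $+\infty$. The map $z\mapsto x=z^{-\a}$ sends $\DD$ conformally onto $\Sigma_m$. Up to the factor $z^{-1-\a}$, it turns $\VV_n$ into
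$$\{P(\theta)M:\ P\ \mbox{a real polynomial},\ \deg P\le n-1\},$$
and the sector in the last assertion of the Theorem becomes $\Sigma_{\min(n,4)}$.

\section{Some particular cases}

When $\a=1/2$, the density is a multiple of $z^{-3/2}e^{-1/4z}$. Hence $\VV_n$ consists of the functions $f_{1/2}(z)q(1/z)$ with $q$ a real polynomial of degree less than $n$, and (c) is obvious. This example also shows that derivatives cannot be replaced by dilates in (c), since $f_{1/2}(z)-f_{1/2}(z/2)$ has infinitely many zeros in $\DD$.

In the rest of this section we take the Theorem for granted. Let us first look at positive zeros. Set $\phi(t)=\fa(e^t)$, $\tau_0=1$ and $\tau_k=\det[(-1)^j\phi^{(i+j)}]_{0\le i,j<k}$. The equality $\tau_k(t)=0$ means that a non-zero element of $\VV_k$ has a zero of order $k$ at $e^t$. Under (a), the functions $\tau_1,\ldots,\tau_n$ therefore never vanish. They tend to zero at $\pm\infty$, so that no $\log\vert\tau_k\vert$ is convex. Sylvester's identity
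$$\tau_{k+1}\tau_{k-1}\;=\;-\tau_k^2\,(\log\vert\tau_k\vert)''$$
then shows inductively that they are positive. The inequality $\tau_2>0$ gives the MSU property. By Theorem 2.2.6 in \cite{K}, the inequalities $\tau_1,\ldots,\tau_n>0$ give strict total positivity of order $n$.

The Corollary corresponds to those elements of $\VV_n$ whose $n-1$ zeros are all positive.

\begin{proof}[Proof of the Corollary]
Suppose that $\a\le 1/(n+1)$ or that $m$ is an integer. Let $g(z)$ be the determinant in (\ref{Det}) with $z_n=z$. The coefficient of $z^{n-1}\fa^{(n-1)}$ in $g$ is non-zero, by (b) at order $n-1$ (by the positivity of $\fa$ if $n\le 2$). So $g\in\VV_n\setminus\{0\}$, and its zeros in $\DD$ are exactly $z_1,\ldots,z_{n-1}$, all simple.

For every real $c$, the function $z^cg$ vanishes at $0+$ and at these points. By Rolle's theorem, $zg'+cg\in\VV_{n+1}\setminus\{0\}$ has at least $n-1$ positive zeros. By (c) it has no non-real zero, since these come in pairs. Thus $R=-zg'/g$ takes no real value in the upper half-plane. As $g$ is infinitely flat at zero, $R$ is unbounded below near $0+$, so that $R'>0$ somewhere on the half-line. Hence $\im R>0$ in the upper half-plane. Dividing $g$ by $\prod(z-z_i)$ removes from the Nevanlinna representation of $R$ its atoms at the $z_i$, and adds a real constant. This gives (\ref{Pick}).

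Conversely, suppose that $m$ is not an integer. If $m<n$, the beginning of Section 3 provides a non-zero element of $\VV_n$ with $n$ distinct positive zeros, so that one of the functions (\ref{Det}) vanishes somewhere. If $n<m<n+1$, use (\ref{HP}), divide the determinant by the Vandermonde determinant of $x_i=z_i^{-\a}$, $i<n$, and let these $x_i$ tend to zero. Since $M^{(j)}(0)\neq 0$ for $j<n$, a suitable multiple of (\ref{Det}) converges to a power of $x$ times $\vert M^{(n-1)}(x)\vert$. HCM functions are log-concave in the logarithmic variable. But by (\ref{HP}), $t\mapsto\vert M^{(n-1)}(e^t)\vert$ has a positive limit at $-\infty$ and is strictly increasing near $-\infty$, so it is not log-concave.
\end{proof}

\section{Proof of the Theorem}

Clearly (c) implies (b). We next show that (b) implies (a). Suppose that $m$ is not an integer and that $r=\lfloor m\rfloor\le n-1$. The numbers $(-1)^jM^{(j)}(0)=1/\Gamma(1-\a(j+1))$ are positive for $j<r$ and negative for $j=r$. On the other hand,
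$$\int_0^\infty(-x)^rM^{(r)}(x)\,dx\;=\;r!\;>\;0,$$
so that $x^rM^{(r)}$ changes sign on $(0,\infty)$. Add to it $\eps_jx^jM^{(j)}$ successively for $j=r-1,\ldots,0$, with $\eps_j$ small and of the appropriate sign. Each step keeps the previous sign changes and creates a new one near zero. We obtain a function $P(\theta)M$ with $\deg P=r$ and $r+1$ distinct positive zeros. By Rolle's theorem, applying $\theta+1:g\mapsto(xg)'$ increases the number of distinct positive zeros by at least one, since $xg$ vanishes at $0$ and $+\infty$. After $n-1-r$ such steps, (b) is violated.

\medskip

It remains to prove that (a) implies (c). We will replace $M$ by exponential polynomials and bound their zeros by a rule of signs. For a real polynomial $Q(s)$, set
$$T[Q](x)\;=\;Q(\theta)e^{-x}\;=\;\sum_{k\ge 0}Q(k)\frac{(-x)^k}{k!}\cdot$$
Then $e^xT[Q](x)$ is a polynomial with the same leading term as $Q(-x)$, and
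\begin{equation}\label{Rules}
P(\theta)T[Q]=T[PQ],\qquad -T[Q]'=T[Q(s+1)],\qquad -xT[Q]=T[sQ(s-1)].
\end{equation}
For $N\ge 0$, define
$$B_N(s)\;=\;\prod_{i=1}^N(im-1-s)\qquad\mbox{and}\qquad G_N\;=\;T[B_N].$$
Up to a power of $x=\lambda^\a$ and a constant, $G_N$ is the $(N+1)$-th derivative of $e^{-\lambda^\a}$. The first lemma is thus a form of Post's inversion formula, a tool which is also applied to sign changes in \cite{KS}.

\begin{LEM}\label{Approx}
As $N\to\infty$, one has $(\a^NN^\a/N!)\,G_N(N^\a x)\to M(x)$ locally uniformly on $\CC$.
\end{LEM}

\begin{proof}
With $w=\a(k+1)$, the coefficient of $(-x)^k/k!$ on the left is $N^w\prod_{i\le N}(1-w/i)$, which tends to $1/\Gamma(1-w)$. For $w\ge 1$ its modulus is at most
$$\prod_{i\le N}\vert 1-w/i\vert\, e^{w/i}\;\le\;\prod_{i<w}\frac{w}{i}\,e^{w/i}\;\le\;(e^2w)^w.$$
Since $\a<1$, dominated convergence applies.
\end{proof}

The operator $P(\theta)$ commutes with dilations, and $P(\theta)M\not\equiv 0$ if $P\not\equiv 0$. By Hurwitz's theorem, it is therefore enough to bound the number of zeros of $P(\theta)G_N$ in an open sector, for each $N$.

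The second lemma combines the argument principle with Descartes' rule, in the classical manner of Obreschkoff \cite{O} and Schoenberg \cite{Sc}. For an integer $\ell\ge 2$, let $V_\ell(Q)$ be the number of sign changes of the sequence $Q(k)$, where $k$ runs through the integers $k\ge 0$ with $k\not\equiv 1 \pmod \ell$, zero terms being discarded. In particular, $V_2(Q)$ counts the sign changes along the even integers.

\begin{LEM}\label{Count}
If $Q\not\equiv 0$, then $T[Q]$ has at most $\deg Q-V_\ell(Q)$ zeros in $\Sigma_\ell$.
\end{LEM}

\begin{proof}
Write $T[Q]=e^{-x}q(x)$ and consider
\begin{equation}\label{Poly}
p(x)\;=\;(1-x/K)^K\,q(x+\eps)\;=\;\sum_{k=0}^D(-1)^kp_kx^k,\qquad D=K+\deg Q.
\end{equation}
One has $p_k\to Q(k)/k!$ as $K\to\infty$ and $\eps\to 0$. Choose $K$ large and $\eps$ small so that $D\not\equiv 1\pmod\ell$, that $p$ has no zero on the boundary of $\Sigma_\ell$, and that $(p_k)_{k\not\equiv 1}$ has at least $V_\ell(Q)$ sign changes. For small $\eps$, the number $Z$ of zeros of $p$ in $\Sigma_\ell$ is at least $K$ plus that of $T[Q]$. So it suffices to show that $Z\le D-V_\ell(Q)$.

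Set $\omega=e^{\ii\pi/\ell}$. By the argument principle and conjugate symmetry, the argument of $p(\omega y)$ varies by $\pi(D/\ell-Z)$ as $y$ goes from $0$ to $+\infty$. The argument of $\bar\omega\,p(\omega y)/p(0)$, divided by $\pi$, thus goes from $-1/\ell$ to $(D-1)/\ell-Z$. It passes through each negative integer larger than the latter number. Hence the polynomial
$$\psi(y)\;=\;\im\big(\bar\omega\,p(\omega y)\big)\;=\;\sum_{k=0}^D(-1)^k\sin\big((k-1)\pi/\ell\big)\,p_k\,y^k$$
has at least $Z-J$ positive zeros, where $J=1+\lfloor(D-1)/\ell\rfloor$ is the number of indices $k\le D$ with $k\equiv 1$. Along the $D+1-J$ other indices, the factor $(-1)^k\sin((k-1)\pi/\ell)$ strictly alternates in sign. The coefficients of $\psi$ therefore have at most $D-J-V_\ell(Q)$ sign changes, and Descartes' rule concludes the proof.
\end{proof}

This already settles the case where $m$ is an integer. The value $m=2$ was treated in Section 2. For $m\ge 3$, the polynomial $Q=PB_N$ vanishes at the $N$ integers $k_i=im-1$, none of which is congruent to $1$ modulo $m$. Choose $L$ of degree less than $N$ such that the $L(k_i)$ alternate in sign and $L(k_N)$ has the sign opposite to that of $Q$ at $+\infty$. Then $V_m(Q+\eps L)\ge N$ for $\eps>0$. By Lemma \ref{Count} and Hurwitz's theorem, $P(\theta)G_N$ has at most $\deg P$ zeros in $\Sigma_m$, as required.

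\medskip

From now on we suppose $m>n$, we fix $N$, and we set
$$\Sigma\;=\;\Sigma_{\min(n,4)}\qquad\mbox{and}\qquad\mu_j(s)\;=\;B_N(s+j),\quad 0\le j\le n-1.$$
The upper halves $\{\im x>0\}$ of $\Sigma$ and $\Sigma_2$ are denoted by $\Sigma^+$ and $\Sigma_2^+$. Call a real polynomial {\em admissible} if it is monic and positive at every integer $k\ge 0$. The $N$ zeros of $\mu_j$ are positive and spaced by $m>2$. So $V_2(P\mu_j)\ge N$ for admissible $P$, and Lemma \ref{Count} gives
\begin{equation}\label{Key}
P\ \mbox{admissible}\quad\Longrightarrow\quad T[P\mu_j]\ \mbox{has at most $\deg P$ zeros in $\Sigma_2$.}
\end{equation}
For an arbitrary $P$ this count breaks down, because a zero of $P$ may cancel a sign change of $\mu_j$. Our plan is to show that prescribing $\deg P$ zeros in $\Sigma$ forces $P$ to be admissible, up to a constant factor.

Let $A$ be a multiset of $d\le n-1$ points of $\Sigma$ which is {\em symmetric}, that is, invariant under conjugation. We say that $A$ is {\em regular} if for each $j$ with $0\le j\le n-1-d$ there is an admissible $P_j$ of degree $d$ such that
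$$h_j\;=\;T[P_j\mu_j]$$
vanishes on $A$. The empty set is regular, with $P_j=1$. If $A$ is regular, then by (\ref{Key}) the multiset of zeros of $h_j$ in $\Sigma_2$ is exactly $A$. Hence the real rational functions
$$u_j\;=\;x\,h_{j+1}/h_j,\qquad 0\le j\le n-2-d,$$
have neither zeros nor poles in $\Sigma_2$. They satisfy $u_j\sim x$ at infinity, and so they are positive on $(0,\infty)$. For functions with no zeros or poles in $\Sigma_2$ and positive on $(0,\infty)$, we denote by $\arg$ the continuous branch which vanishes on $(0,\infty)$. Finally, (\ref{Rules}) shows that
\begin{equation}\label{Shift}
-u_jh_j\;=\;T[sP_{j+1}(s-1)\mu_j],\qquad u_ju_{j+1}h_j\;=\;T[s(s-1)P_{j+2}(s-2)\mu_j],
\end{equation}
whenever the left-hand sides are defined.

\begin{LEM}\label{Angle}
Let $A$ be regular with no real point, and let $x\in\Sigma^+$. Then $0<\arg u_j(x)<\pi$ for $j\le n-2-d$, and $\arg u_j(x)+\arg u_{j+1}(x)<\pi$ for $j\le n-3-d$.
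\end{LEM}

\begin{proof}
For $c>0$ we have by (\ref{Shift})
\begin{equation}\label{Real}
(c-u_j)h_j\;=\;T\big[\big(sP_{j+1}(s-1)+cP_j(s)\big)\mu_j\big],
\end{equation}
and $sP_{j+1}(s-1)+cP_j(s)$ is admissible of degree $d+1$. By (\ref{Key}), $c-u_j$ has at most one zero in $\Sigma_2$, hence no non-real zero there. So $\arg u_j$ avoids $2\pi\mathbb{Z}$ on the connected set $\Sigma_2^+$. Since $\arg u_j-\arg x\to 0$ at infinity, we get $\arg u_j>0$ on $\Sigma_2^+$. For the upper bounds we distinguish two cases.

\smallskip

{\em The case $n\ge 4$.} For $c>0$, write $h_{j+1}-cxh_j=T[Q]$, where
$$Q(s)\;=\;P_{j+1}(s)\mu_j(s+1)\;+\;c\,sP_j(s-1)\mu_j(s-1)$$
has degree $N+d+1$. Let $\zeta_i=im-1-j$, $1\le i\le N$, be the zeros of $\mu_j$, and put $\zeta_{N+1}=+\infty$. Since $\zeta_1>1$, we have $Q(0)>0$. Since $m>4$, each interval $(\zeta_i+1,\zeta_{i+1}-1)$ contains an even integer, at which both terms of $Q$ have the sign $(-1)^i$. Hence $V_2(Q)\ge N$, and $T[Q]$ has at most $d+1$ zeros in $\Sigma_2$. As above, $u_j-cx^2$ has no zero in $\Sigma_2^+$, so that $\arg u_j-2\arg x$ avoids $2\pi\mathbb{Z}$ there. Its behaviour at infinity shows that it is negative. Thus $\arg u_j<2\arg x<\pi/2$ on $\Sigma^+$, which is enough.

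\smallskip

{\em The case $n\in\{2,3\}$.} Since $d$ is even, there is nothing to prove unless $A$ is empty, and then $h_j=(-1)^jG_N^{(j)}$. It suffices to show that
\begin{equation}\label{Small}
\arg u_0+\cdots+\arg u_{n-2}\;<\;n\arg x\qquad\mbox{on $\Sigma^+=\Sigma_n^+$.}
\end{equation}
We use induction on $N$. For $N=0$ one has $u_j=x$. For $N\ge 1$, write
$$u_0\cdots u_{n-2}\;=\;x^n\,F\;\frac{G_{N-1}}{G_N}\qquad\mbox{with}\qquad F\;=\;\frac{h_{n-1}}{xG_{N-1}}\cdot$$
We have $G_N/G_{N-1}=Nm-1-xG_{N-1}'/G_{N-1}$. By the induction hypothesis this function has positive imaginary part on $\Sigma^+$, hence positive argument. So it remains to prove that $\arg F<0$ on $\Sigma_2^+$.

Set $\nu(s)=\prod_{i=0}^{N-1}(im-s)$ and $\b=m-n\in(0,m)$. Then $xG_{N-1}=T[\nu]$ and $h_{n-1}=T[\nu(s-\b)]$. Fix $c>0$ and consider $Q(s)=\nu(s-\b)-c\nu(s)$, which satisfies $Q(0)>0$. The function
$$\rho(s)\;=\;\frac{\nu(s-\b)}{\nu(s)}\;=\;\prod_{i=0}^{N-1}\Big(1+\frac{\b}{im-s}\Big)$$
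has interlacing zeros and poles, and positive derivative off its poles. It increases from $0$ to $+\infty$ on $I_i=((i-1)m+\b,\,im)$ for $1\le i<N$, and from $0$ to $1$ on $I_N=((N-1)m+\b,+\infty)$. Elsewhere on $(0,\infty)$ it is non-positive or infinite. The positive zeros of $Q$ are therefore simple: there is one zero $s_i$ in each $I_i$ with $i<N$, and possibly a last one $s_N\in I_N$. For $0<s<(N-1)m$ we have
$$\frac{\rho(s+m)}{\rho(s)}\;=\;\Big(1-\frac{\b}{m+s}\Big)\Big(1+\frac{\b}{(N-1)m-s}\Big)^{-1}\;<\;1.$$
Since $s_i+m\in I_{i+1}$, this gives $s_{i+1}>s_i+m>s_i+2$ whenever $s_{i+1}$ exists. Hence $V_2(Q)\ge N-1$, and by Lemma \ref{Count} the function $T[Q]=(F-c)\,xG_{N-1}$ has at most one zero in $\Sigma_2$. So $\arg F$ avoids $2\pi\mathbb{Z}$ on $\Sigma_2^+$. At the origin $F\sim C/x$ with $C>0$, whence $\arg F<0$ on $\Sigma_2^+$. This proves (\ref{Small}).
\end{proof}

\begin{LEM}\label{Reg}
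Every symmetric multiset of at most $n-1$ points of $\Sigma$ is regular.
\end{LEM}

\begin{proof}
Starting from the empty set, we add first the conjugate pairs and then the real points, one at a time.

Let $A$ be regular with no real point, let $d\le n-3$, and let $x_0\in\Sigma^+$. For $j\le n-3-d$, set $u=u_j(x_0)$, $w=u_{j+1}(x_0)$, and
$$a\;=\;\frac{\im(uw)}{\im u},\qquad b\;=\;\frac{\vert u\vert^2\im w}{\im u}\cdot$$
By Lemma \ref{Angle}, $a$ and $b$ are positive. Both $uw-au+b$ and its quotient by the non-real number $u$ are real, so that $uw-au+b=0$. Hence $(u_ju_{j+1}-au_j+b)h_j$ vanishes on the multiset $A+\{x_0,\bar x_0\}$. By (\ref{Shift}) this function is $T[P\mu_j]$ with
$$P(s)\;=\;s(s-1)P_{j+2}(s-2)\;+\;a\,sP_{j+1}(s-1)\;+\;b\,P_j(s),$$
which is admissible of degree $d+2$. So $A+\{x_0,\bar x_0\}$ is regular.

Now let $A$ be any regular multiset with $d\le n-2$, and let $x_0>0$. The identity (\ref{Real}), which only uses (\ref{Shift}), shows with $c=u_j(x_0)>0$ that $A+\{x_0\}$ is regular.
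\end{proof}

\noindent
{\bf End of the proof.} Let $E_d$ be the $(d+1)$-dimensional space of the functions $P(\theta)G_N=T[P\mu_0]$ with $P$ real and $\deg P\le d$. We show by induction on $d\le n-1$ that a non-zero element of $E_d$ has at most $d$ zeros in $\Sigma$. For $d=0$ this follows from (\ref{Key}).

Suppose that $g\in E_d\setminus\{0\}$ has at least $d+1$ zeros in $\Sigma$. They form a symmetric multiset. Either it contains a symmetric multiset $A$ of size $d$, or $d$ is odd and all these zeros are non-real. In the second case we choose among them a symmetric multiset $A$ of size $d-1$. In both cases $A$ is regular by Lemma \ref{Reg}. Vanishing on $A$ amounts to $\vert A\vert$ real linear conditions, which by the induction hypothesis are independent on $E_{\vert A\vert-1}$. So the elements of $E_d$ vanishing on $A$ form a space of dimension $d+1-\vert A\vert$.

In the first case, $g$ is then a multiple of $h_0$, which has exactly $d$ zeros in $\Sigma$. In the second case, $g=(a+bu_0)h_0$ for some real $(a,b)\neq(0,0)$, and $a+bu_0$ has no non-real zero in $\Sigma$ by Lemma \ref{Angle}. Both cases are contradictory, and the induction is complete.

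The bound extends to $m=n$ by Hurwitz's theorem, since $G_N$ depends continuously on $m$. By Lemma \ref{Approx} it passes to $P(\theta)M$. This proves the last assertion of the Theorem, and also (c), because $\Sigma_m\subset\Sigma$ when $m\ge n$. \hfill$\square$

\begin{REM}
For $n=2$, the argument of Section 2 applies in the larger sector. It shows that the density of $Z_\a^{2\a}$ is HCM for every $\a\le 1/2$. We do not claim that the aperture $\pi/(\a\min(n,4))$ is the best possible one for given $\a$ and $n$.
\end{REM}

\section{Complex coefficients}

The zeros of a complex linear combination need not come in conjugate pairs, and the above induction does not apply. We can still handle such combinations if $1/\a$ is larger by one unit.

\begin{PROP}
Let $n\ge 2$ and $\a\le 1/(n+1)$. Every non-zero complex linear combination of $\fa,z\fa',\ldots,z^{n-1}\fa^{(n-1)}$ has at most $n-1$ zeros in $\DD$.
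\end{PROP}

We will use the following case of Siciak's cross theorem, see \cite[Chapter 5]{JP}. If a function on $\rl^n$ extends holomorphically to the strip $\vert\im w_i\vert<c$ in each variable, for all real values of the other variables, then it extends holomorphically to the tube $\sum\vert\im w_i\vert<c$. The idea of following the argument along the ray $\arg x=\pi(1-\a)$ is due to Fourati \cite{F1}.

\begin{proof}
The entire function
$$W(x_1,\ldots,x_n)\;=\;\frac{\det\big[(\theta^{j-1}M)(x_i)\big]_{1\le i,j\le n}}{\prod_{i<j}(x_j-x_i)}$$
vanishes iff some non-zero complex combination of $M,\ldots,\theta^{n-1}M$ vanishes on the multiset $\{x_1,\ldots,x_n\}$. By the Theorem, $W\neq 0$ on $(0,\infty)^n$. We claim that $W\neq 0$ as soon as $x_1,\ldots,x_{n-1}$ are positive and $x_n$ lies in $S=\{x\neq 0:\vert\arg x\vert<\pi(1-\a)\}$. Granting this, the cross theorem applies to $\log\vert W(e^{w_1},\ldots,e^{w_n})\vert$ with $c=\pi(1-\a)$. It shows that $W\neq 0$ whenever $\sum\vert\arg x_i\vert<\pi(1-\a)$. This region contains $\Sigma_m^n$, because $n\a\le 1-\a$.

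To prove the claim, fix $N$ and a multiset $A$ of $n-1$ positive numbers. By Lemma \ref{Reg}, there is an admissible $P_0$ of degree $n-1$ such that $h_0=T[P_0B_N]$ vanishes on $A$. We show that $h_0$ has no other zero in $S$. Define $p$ by (\ref{Poly}) with $Q=P_0B_N$, where $K$ is large, $\eps$ is small, $\a(D+1)$ is not an integer, and $p$ has no zero on the boundary of $S$.

Let $k^*$ be the first integer larger than $Nm-1$. For $k\le k^*$ and $B_N(k)\neq 0$, the numbers $p_k$, $B_N(k)$ and $\sin(\pi\a(k+1))$ have the same sign, and the sine vanishes when $B_N(k)$ does. This accounts for $N$ sign changes of $(p_k)$. There are no others, by Descartes' rule, because $p$ has $D-N$ positive zeros. Hence the coefficients of
$$\psi(y)\;=\;\im\big(e^{-\ii\pi\a}\,p(ye^{\ii\pi(1-\a)})\big)\;=\;-\sum_{k=0}^D\sin(\pi\a(k+1))\,p_k\,y^k$$
have at most $\lfloor\a(D+1)\rfloor-N$ sign changes. Let $Z$ be the number of zeros of $p$ in $S$. As in Lemma \ref{Count}, the argument of $e^{-\ii\pi\a}p(ye^{\ii\pi(1-\a)})$, divided by $\pi$, goes from $-\a$ to $D-Z-\a(D+1)$. So $\psi$ has at least $Z-D+\lfloor\a(D+1)\rfloor$ positive zeros. Descartes' rule yields $Z\le D-N=K+n-1$, so that $h_0$ has at most $n-1$ zeros in $S$.

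Apply this to $A=\{N^\a x_1,\ldots,N^\a x_{n-1}\}$, normalize the polynomials $P_0$, and extract a convergent subsequence as $N\to\infty$. By Lemma \ref{Approx} and Hurwitz's theorem, we obtain a non-zero $P(\theta)M$, with $\deg P\le n-1$, whose zeros in $S$ are exactly $x_1,\ldots,x_{n-1}$. Since $W\neq 0$ on $(0,\infty)^n$, the combination vanishing at these points is unique up to a constant factor. This proves the claim.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B} L.~Bondesson. {\em Generalized Gamma convolutions and related classes of distributions and densities.} Lect. Notes Stat. {\bf 76}, Springer, New York, 1992.

\bibitem{BS} P.~Bosch and T.~Simon. A proof of Bondesson's conjecture on stable densities. {\em Ark. Mat.} {\bf 54}, 31--38, 2016.

\bibitem{CT} I.~Cuculescu and R.~Theodorescu. Multiplicative strong unimodality. {\em Aust. N. Z. J. Stat.} {\bf 40}, 205--214, 1998.

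\bibitem{F1} S.~Fourati. $\a$-stable densities are hyperbolically completely monotone for $\a\in\,]0,1/4]\cup[1/3,1/2]$. arXiv:1309.1045.

\bibitem{F2} S.~Fourati. On some analytical properties of stable densities. arXiv:1604.07705.

\bibitem{JP} M.~Jarnicki and P.~Pflug. {\em Separately analytic functions.} European Mathematical Society, Z\"urich, 2011.

\bibitem{K} S.~Karlin. {\em Total positivity, Vol. I.} Stanford University Press, Stanford, 1968.

\bibitem{KS} M.~Kwa\'snicki and T.~Simon. Characterisation of the class of bell-shaped functions. {\em Math. Z.} {\bf 301}, 2659--2683, 2022.

\bibitem{O} N.~Obreschkoff. {\em Verteilung und Berechnung der Nullstellen reeller Polynome.} Deutscher Verlag der Wissenschaften, Berlin, 1963.

\bibitem{Sa} K.~Sato. {\em L\'evy processes and infinitely divisible distributions.} Cambridge University Press, Cambridge, 1999.

\bibitem{Sc} I.~J.~Schoenberg. Extensions of theorems of Descartes and Laguerre to the complex domain. {\em Duke Math. J.} {\bf 2}, 84--94, 1936.

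\bibitem{S1} T.~Simon. Multiplicative strong unimodality for positive stable laws. {\em Proc. Amer. Math. Soc.} {\bf 139}, 2587--2595, 2011.

\bibitem{S2} T.~Simon. Total positivity of a Cauchy kernel. {\em J. Approx. Theory} {\bf 184}, 238--258, 2014.

\bibitem{S3} T.~Simon. Total positivity in stable semigroups. {\em Constr. Approx.} {\bf 44}, 103--120, 2016.

\end{thebibliography}

\end{document}
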